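# A short proof of the stability criterion for clean heteroclinic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podvigina, Castro and Labouriau proved that a clean heteroclinic network is asymptotically stable if the product of its local exponents around every cycle exceeds one. We give a one-page proof. Among the points whose whole past stays close to the network, and which are not close to an equilibrium, take one farthest from the network. Following its past produces such a point that is farther still. We also prove the eigenvalue criterion for ac-networks, replacing five local lemmas by one estimate that allows unstable manifolds of any dimension.

## 1. Statement and previous work

Let $f$ be a $C^1$ vector field on $\mathbb R^n$ with flow $\phi_t$. The phase space is $\mathbb R^n$ or a closed invariant subset such as the orthant $\mathbb R^n_+$. Neighbourhoods and invariant manifolds are taken in the phase space.

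For hyperbolic equilibria $\xi_1,\dots,\xi_J$ and $i\ne j$, put $C_{ij}=W^u(\xi_i)\cap W^s(\xi_j)$. Draw an edge $i\to j$ if this *connection* is nonempty. A *cycle* is a closed walk without repeated vertices. We assume that every vertex and every edge lies on a cycle. The union $Y$ of the equilibria and connections is a *clean network* if it is compact and contains every $W^u(\xi_j)$. This is Field's notion of cleanness [5], and the definition in [8] implies it.

Fix disjoint bounded open neighbourhoods $N_j$ of the $\xi_j$, so small that any forward or backward half-orbit in $\overline{N_j}$ tends to $\xi_j$. By the stable manifold theorem, all sufficiently small neighbourhoods have this property. Put $N=\bigcup_jN_j$. A *passage* through $N_j$ from $q$ to $r$ is an orbit segment from $q\in\partial N_j$ to $r\in\partial N_j$ that otherwise lies in $N_j$.

**Theorem 1** ([8, Theorem 4.17]). *Let $Y$ be a clean network and $d(x)=\operatorname{dist}(x,Y)$. Suppose there are $A>0$ and $\rho_j>0$ such that every passage through $N_j$ lying sufficiently near $Y$ satisfies*
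$$d(r)\le A\,d(q)^{\rho_j}.\tag{1}$$
*If the product of the $\rho_j$ around every cycle exceeds $1$, then $Y$ is asymptotically stable.*

**Previous work.** Product criteria for single cycles were proved by Krupa and Melbourne [7]. Hofbauer [6] obtained matrix criteria in the orthant using average Lyapunov functions. Afraimovich, Moses and Young [1] treated a family of Lotka–Volterra networks with two-dimensional unstable manifolds, assuming contraction at every equilibrium.

Theorem 1 is due to Podvigina, Castro and Labouriau [8]. So are its eigenvalue form for ac-networks (their Corollary 4.18) and its walk-dependent form (their Theorem 4.19, whose proof is omitted there). The criterion is applied in [2]. I know of no proof other than the original one.

That proof follows an arbitrary orbit forward for all time. It uses a linear approximation of the flow and four lemmas (4.11–4.14, two with omitted proofs) to control the orbit inside and between the $N_j$. It then imposes three smallness conditions and proves stability and attraction in turn.

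**What is new.**

- Section 2 proves Theorem 1 by an extremal argument involving a bounded number of passages. It needs no linearisation, no estimate during a passage, and no uniform control of the maps between the $N_j$. Stability and attraction come together.
- Section 3 shows that the same argument proves the walk-dependent form.
- Section 4 proves the eigenvalue form without the restriction $\dim W^u(\xi_j)\le2$. For networks with equilibria on the axes, this supplies the higher-dimensional estimate anticipated in [8, §6].

One exponent in [8] has a misprint, which we correct. The appendix shows that the correction is necessary. The classification of graphs in [8, §3] is a separate result that we neither use nor reprove.

Several ingredients are borrowed. The backward-orbit criterion in Lemma 2 is classical (see Ura and Kimura [9] and Conley [3]). Deleting cycles from a walk, and measuring distance to invariant subspaces, are ideas from [8]. Differential inequalities with slightly perturbed eigenvalues are used in [1]. All of these steps are proved below. The proofs of the theorems rely only on the stable manifold theorem, continuous dependence on initial conditions, and Gronwall's inequality.

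## 2. Proof of Theorem 1

Cutting off $f$ outside a large ball, we may assume that it has a global Lipschitz constant $\kappa$. Since $Y$ is invariant, Gronwall's inequality gives
$$d(\phi_tx)\le e^{\kappa t}d(x)\qquad(t\ge0).\tag{2}$$
Define the compact sets
$$U_m=\{x:\operatorname{dist}(x,Y)\le 1/m\},\qquad K_m=\{x:\phi_{-t}x\in U_m\text{ for all }t\ge0\}.$$

**Lemma 2.** *If $Y$ is not asymptotically stable, then every $K_m\setminus N$ contains a point outside $Y$.*

*Proof.* Suppose $K_m\setminus N\subset Y$. The backward orbit of a point of $K_m$ either meets $K_m\setminus N$, or stays in one $N_j$ and so lies in $W^u(\xi_j)\subset Y$. Hence $K_m=Y$. Thus the compact sets
$$B_T=\{x:\phi_{-t}x\in U_m\text{ for }0\le t\le T\}$$
decrease to $Y$.

Given an open $V$ with $Y\subset V\subset U_m$, choose $T$ with $B_T\subset V$. An orbit starting close enough to $Y$ stays in $V$ up to time $T$. It then never leaves $V$, because its first point outside $V$ would lie in $B_T$. At time $t$ it lies in $B_t$, so it tends to $Y$. Hence $Y$ is asymptotically stable. ∎

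A *stray sequence* is a convergent sequence of points $p_m\in K_m\setminus(N\cup Y)$, defined for infinitely many $m$. Its limit lies in $Y\setminus N$, hence on a connection.

**Lemma 3.** *Let $(p_m)$ be a stray sequence with limit $p\in C_{jk}$. Along a subsequence, the backward orbit of $p_m$ contains a passage through $N_j$, from $q_m$ to $r_m$, such that*

- *the travel times from $r_m$ to $p_m$ are bounded, and $r_m$ converges to a point of $C_{jk}$;*
- *$(q_m)$ is a stray sequence with limit in $C_{ij}$ for some $i$.*

*Proof.* Choose $T>0$ with $\phi_tp\in N_j$ for all $t\le-T$. For large $m$, let $(a_m,b_m)$ be the maximal interval containing $-T$ on which $\phi_tp_m\in N_j$. We have $b_m\le0$ because $p_m\notin N$, and $a_m>-\infty$ because $p_m\notin W^u(\xi_j)$. By continuous dependence, $a_m\to-\infty$.

Put $q_m=\phi_{a_m}p_m$ and $r_m=\phi_{b_m}p_m$. Pass to a subsequence along which $b_m$ and $q_m$ converge. Then $r_m$ converges to a point on the orbit of $p$, and $(q_m)$ is stray. Since $b_m-a_m\to\infty$, the forward orbit of $\lim q_m$ stays in $\overline{N_j}$, so it tends to $\xi_j$. ∎

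*Proof of Theorem 1.* Deleting cycles one at a time reduces any walk to one with at most $J$ vertices. Each deleted cycle has at most $J$ vertices and has product at least some fixed $\theta>1$. So we can fix $s$ such that the product of the $\rho_j$ along every walk with $s$ vertices exceeds $1$.

Suppose $Y$ is not asymptotically stable. Let $p_m$ maximise $d$ on the compact set $K_m\setminus N$, and put $\varepsilon_m=d(p_m)$. By Lemma 2, $0<\varepsilon_m\le1/m$, so a subsequence of $(p_m)$ is stray.

In the situation of Lemma 3, inequalities (1) and (2) give $d(p_m)=O(d(q_m)^{\rho_j})$. Apply the lemma $s$ times, each time to the stray sequence just produced. We obtain a walk $j_s\to\dots\to j_1$ and, for infinitely many $m$, points $z_m\in K_m\setminus N$ with
$$\varepsilon_m\le C\,d(z_m)^R\le C\,\varepsilon_m^R,\qquad R=\rho_{j_1}\cdots\rho_{j_s}>1.$$
Here $C$ is independent of $m$, and the second inequality is the maximality of $p_m$. This is impossible as $\varepsilon_m\to0$. ∎

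## 3. Other distances and walk-dependent exponents

The same proof gives a more flexible statement.

**Proposition 4.** *Let $Y$ be a clean network, $Z\supset Y$ a closed invariant set, and $d(x)=\operatorname{dist}(x,Z)$. Assign $\rho_{ijk}>0$ to each walk $i\to j\to k$. Then $Y$ is asymptotically stable if the following hold.*

- (a) *For every sequence of passages through $N_j$, lying in $U_m\setminus Z$, whose entry points $q_m$ and exit points $r_m$ have limits in $C_{ij}$ and $C_{jk}$ respectively, we have $d(r_m)=O(d(q_m)^{\rho_{ijk}})$.*
- (b) *The product of the $\rho_{ijk}$ around every closed walk without repeated edges exceeds $1$.*
- (c) *No stray sequence lies in $Z$. (This is automatic if $Z=Y$.)*

*Proof.* Inequality (2) still holds, since $Z$ is invariant. Delete cycles in the graph whose vertices are the edges $i\to j$. By (b), there is an $s$ such that every product of $s$ consecutive exponents along a walk exceeds $1$.

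Suppose $Y$ is not asymptotically stable. By Lemma 2 and (c), the maximum $\varepsilon_m$ of $d$ on $K_m\setminus N$ lies in $(0,1/m]$ for large $m$. Starting from maximisers, apply Lemma 3 $s$ times, using (a) in place of (1). We again get $\varepsilon_m\le C\varepsilon_m^R$ with $R>1$ for infinitely many $m$, a contradiction. ∎

This contains Theorem 4.19 of [8]. There the $N_j$ are boxes, and one considers all closed walks in which no triple of consecutive vertices repeats. Each triple $i\to j\to k$ of such a walk is given an exponent. Estimate (1) is assumed with that exponent for passages from a face meeting $C_{ij}$ to a face meeting $C_{jk}$. The product of the exponents around each such walk is assumed to exceed $1$.

To deduce that theorem, take $Z=Y$. Every triple lies on such a walk, because every edge lies on a cycle. Let $\rho_{ijk}$ be the largest exponent given to it. Then (b) holds. For large $m$, any closed face containing $q_m$ also contains $\lim q_m$, and likewise for $r_m$. So (a) holds too.

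## 4. The eigenvalue criterion

Let the phase space be $\mathbb R^n_+$, with all coordinate hyperplanes invariant. Then
$$\dot x_l=x_l\,g_l(x)\tag{3}$$
with $g_l$ continuous. Call a clean network *axial* if each $\xi_j$ lies on the positive $x_j$-axis and the network is robust. Robust means that each nonempty $C_{ij}$ lies in an invariant linear subspace in which $\xi_j$ is a sink. The ac-networks of [8] are axial networks with $\mathbb Z_2^n$ symmetry and $\dim W^u(\xi_j)\le2$.

The eigenvalues at $\xi_j$ are the radial one, along the axis, and the numbers $\lambda_{jl}=g_l(\xi_j)\neq0$ for $l\ne j$. Put
$$F_j=\{j\}\cup\{l:\lambda_{jl}>0\},\qquad E_j=\max_{l\ne j}\lambda_{jl},\qquad c_{jl}=-\lambda_{jl}\quad(l\notin F_j).$$
Call an edge $i\to j$ *f-long* if $i\to k$ and $j\to k$ for some $k$. For such an edge put
$$E_{ji}=\max\bigl(\{0\}\cup\{\lambda_{jl}:l\notin F_i\}\bigr).$$
Define
$$\rho_j=\min_{l\notin F_j}\sigma_{jl},\qquad
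\sigma_{jl}=\begin{cases}
c_{jl}/(c_{jl}+E_{jl})&\text{if } l\to j\text{ is an f-long edge},\\
c_{jl}/E_j&\text{if } l\to j\text{ is any other edge},\\
1+c_{jl}/E_j&\text{if there is no edge } l\to j.
\end{cases}\tag{4}$$

**Theorem 5.** *An axial network is asymptotically stable if the product of the exponents (4) around every cycle exceeds $1$.*

Write $\mathbb R_+^S$ for the set of points whose support $\{l:x_l>0\}$ is contained in $S$.

**Lemma 6.** *In an axial network, $W^u(\xi_h)\subset\mathbb R_+^{F_h}$, and $h\to j$ if and only if $\lambda_{hj}>0$. The relation $\to$ is a strict linear order on each $F_h$.*

*Proof.* A linear subspace containing a nonempty $C_{ij}$ contains the $i$th and $j$th axes. So robustness shows that all radial eigenvalues are negative, and that $i\to j$ implies $\lambda_{ji}<0$.

By (3), the support is constant along an orbit. Moreover, an orbit with $x_l>0$, where $l\ne j$, can tend to $\xi_j$ backward only if $\lambda_{jl}>0$, and forward only if $\lambda_{jl}<0$. Hence $W^u(\xi_h)\subset\mathbb R_+^{F_h}$, and $h\to j$ implies $\lambda_{hj}>0$.

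The local unstable manifold of $\xi_h$ is a graph over the coordinates in $F_h\setminus\{h\}$. So every $S$ with $\{h\}\subsetneq S\subset F_h$ is the support of an orbit in $W^u(\xi_h)\subset Y$. This orbit tends to some $\xi_k$ with $k\in S$ and $\lambda_{kl}<0$ for all other $l\in S$. Taking $S=\{h,j\}$ shows that $\lambda_{hj}>0$ implies $h\to j$. Taking $S$ to consist of $h$ and the vertices of a supposed cycle shows that $F_h$ contains no cycle.

It remains to show that distinct $i,j\in F_h\setminus\{h\}$ are joined by an edge. If not, $\xi_i$ and $\xi_j$ are both sinks in $\mathbb R_+^{\{h,i,j\}}$. The part of $W^u(\xi_h)\setminus\{\xi_h\}$ in this octant is connected, being the flow-out of a punctured quarter-disc. The two basins would split it into two nonempty relatively open sets, a contradiction. ∎

*Proof of Theorem 5.* Increase all the $\lambda_{jl}$ slightly, preserving their signs and the cycle inequalities. From now on (4) refers to the increased numbers. Choose the $N_j$ so small that $g_l\le\lambda_{jl}$ on $N_j$ for $l\ne j$, and rescale so that all coordinates are at most $1$ on $N$. By (3), a passage through $N_j$ from $x$ to $y$, of duration $\tau$, satisfies
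$$y_l\le x_l\,e^{\lambda_{jl}\tau}\qquad(l\ne j).\tag{5}$$

We apply Proposition 4 with $\rho_{ijk}=\rho_j$ and $Z=\bigcup_h\mathbb R_+^{F_h}$. In the maximum norm,
$$d(x)=\min_h\max_{l\notin F_h}x_l.$$
Condition (b) holds because closed walks decompose into cycles.

For (c), a stray sequence in $Z$ would have a subsequence in one closed invariant set $\mathbb R_+^{F_h}$. Iterating Lemma 3 would give arbitrarily long walks in $F_h$, contrary to Lemma 6.

For (a), write $x=q_m$, $y=r_m$, $\varepsilon=d(x)$ and $\rho=\rho_j$. Since the limits lie in $C_{ij}$ and $C_{jk}$, there is a fixed $b\in(0,1]$ such that
$$x_i,\ x_j,\ y_k\ \ge\ b>\varepsilon>0$$
for large $m$. Choose $h$ with $x_l\le\varepsilon$ for all $l\notin F_h$. Then $i,j\in F_h$. We first observe:

$(*)$ *If some $l\in F_h$ has an edge $l\to j$ that is not f-long, then $e^{-\tau}\le(\varepsilon/b)^{1/E_j}$.*

Indeed $k\notin F_h$, since otherwise transitivity would give $l\to k$. So (5) gives $b\le y_k\le\varepsilon e^{E_j\tau}$.

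Let $a$ be the first element of the ordered set $F_h$ such that either $a=j$, or $a\to j$ is f-long and $e^{-c_{ja}\tau}>\varepsilon^\rho$. Using (5), we show that $y_l\le(\varepsilon/b)^\rho$ for every $l\notin F_a$.

1. *Suppose $l\in F_h$.* Then $l$ precedes $a$, so $l\to j$ and $y_l\le e^{-c_{jl}\tau}$. If $l\to j$ is f-long, this is at most $\varepsilon^\rho$ by the choice of $a$. Otherwise it is at most $(\varepsilon/b)^{c_{jl}/E_j}\le(\varepsilon/b)^\rho$ by $(*)$.

2. *Suppose $l\notin F_h$ and $a\ne j$.* Put $c=c_{ja}$ and $E=E_{ja}$. Then $e^{-c\tau}>\varepsilon^\rho\ge\varepsilon^{c/(c+E)}$, so
$$y_l\le\varepsilon e^{E\tau}\le\varepsilon^{c/(c+E)}\le\varepsilon^\rho.$$

3. *Suppose $l\notin F_h$ and $a=j$.* Then $y_l\le\varepsilon e^{-c_{jl}\tau}$, which suffices if $\rho\le1$. If $\rho>1$, then $i\to j$ is not f-long, by (4). So $(*)$ gives $y_l\le(\varepsilon/b)^{1+c_{jl}/E_j}\le(\varepsilon/b)^\rho$.

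Hence $d(y)\le(\varepsilon/b)^\rho$, which is (a). ∎

**Comparison with Corollary 4.18 of [8].** In an ac-network, the Δ-cliques of [8] correspond to the triangles $i\to j\to k$, $i\to k$. The equilibrium $\xi_j$ is then called an m-point, and $k$ is the s-long direction. A direction $l\notin F_j$ is contracting if $l\to j$, and transverse otherwise.

Let $c$ and $t$ be the least moduli of the contracting and transverse eigenvalues at $\xi_j$. Formula (4) specialises as follows.

| Lemma in [8] | Case | Value of (4) |
|---|---|---|
| 4.4 | not an m-point | $\min(c/E_j,\ 1+t/E_j)$ |
| 4.5 | m-point, one contracting and one expanding direction | $1$ |
| 4.6 | m-point, one expanding direction | at least $\min(c/E_j,\ 1)$ |
| 4.8 | m-point, one contracting direction, expanding eigenvalues $e_1$ (s-long) and $e_2$ | $c/(c+e_2)$ |
| 4.9 | m-point, several contracting and two expanding directions | $\min(a_1,a_2,a_3)$, in the notation of [8] |

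These are the exponents of [8], apart from one misprint. In Lemma 4.9, $e_1$ and $e_2$ must be interchanged in $a_2$ and $a_3$. The denominator should contain the expanding eigenvalue that is *not* s-long, as it does in Lemma 4.8, whose proof Lemma 4.9 invokes. With this correction, Theorem 5 contains Corollary 4.18.

## Appendix. The correction is necessary

Nothing above depends on this example. On $\mathbb R^5_+$ consider the equivariant system
$$\dot x_l=x_l\Bigl(\sum_j\Lambda_{jl}x_j^2-\sum_{j,k}\Lambda_{jk}x_j^2x_k^2+8(1-|x|^2)\Bigr),\qquad
\Lambda=\begin{pmatrix}0&1&1&-5&-7\\-7&0&1&1&-1\\-1&-1&0&1&1\\5&-5&-1&0&1\\1&-1&-1&-1&0\end{pmatrix}.$$
This is a variant of the simplex construction of [4]. The Euclidean unit sphere is invariant and attracting. The unit vectors are hyperbolic equilibria with $\lambda_{jl}=\Lambda_{jl}$. Let $Y$ be the part of the sphere in $\bigcup_h\mathbb R_+^{F_h}$.

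The signs of $\Lambda$ order each $F_h$. If a nonconstant orbit in $Y$ has first and last support indices $i$ and $k$, then $\frac{d}{dt}\log(x_k/x_i)\ge1$. So $x_i\to0$ forward and $x_k\to0$ backward. Repeating the comparison with the middle coordinate, if there is one, shows that the orbit runs from $\xi_i$ to $\xi_k$. Thus $Y$ is an axial network with edges
$$1\to2,3;\qquad 2\to3,4;\qquad 3\to4,5;\qquad 4\to5,1;\qquad 5\to1.$$

The exponents as printed in [8] are $5,\frac78,\frac12,\frac12,1$, whereas (4) gives $\rho_4=\frac16$. Every cycle contains vertex $1$, so every printed product is at least $35/32$. However, on the part of the sphere where $x_2=x_5=0$, the function $x_1x_3^5x_4$ is a first integral. It vanishes on $Y$ and is positive at points arbitrarily near $Y$. So $Y$ is not asymptotically stable.

The network is also clean in the stronger sense of [8]: no orbit outside $Y$ tends to $Y$ backward. Such an orbit would lie on the sphere. It cannot lie in $\{x_3=0\}$ or $\{x_4=0\}$, where Theorem 5 applies with exponents $(5,2,1,1)$ and $(7,1,1,1)$. Nor can it lie in $\{x_1=0\}$, since Lemma 3 would give arbitrarily long walks avoiding vertex $1$. So $x_1x_3x_4>0$, and the first integral forces $x_2>0$ or $x_5>0$.

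A limit of the orbit's backward time averages is an invariant probability measure on $Y$. By Poincaré recurrence it has the form $\sum_j\mu_j\delta_{\xi_j}$. Averaging $\dot x_l/x_l$ gives $(\mu\Lambda)_l\ge0$ whenever $x_l>0$. For $v=(1,0,5,1,0)$ we have $\Lambda v^{\mathsf T}=(0,-1,0,0,-5)^{\mathsf T}$. This forces $\mu_2=\mu_5=0$ and $(\mu\Lambda)_l=0$ for $l=1,3,4$, so $\mu=v/7$. But $v\Lambda=(0,-9,0,0,-1)$, a contradiction.

## References

1. V. S. Afraimovich, G. Moses, T. Young, *Two dimensional heteroclinic attractor in the generalized Lotka–Volterra system*, Nonlinearity 29 (2016); arXiv:1509.04570.
2. S. B. S. D. Castro, A. M. J. Ferreira, I. S. Labouriau, *Stability of cycles and survival in a Jungle Game with four species*, arXiv:2306.09880.
3. C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conference Series 38, AMS, 1978.
4. P. Ashwin, C. Postlethwaite, *On designing heteroclinic networks from graphs*, Physica D 265 (2013); arXiv:1302.0984.
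5. M. J. Field, *Heteroclinic networks in homogeneous and heterogeneous identical cell systems*, J. Nonlinear Sci. 25 (2015).
6. J. Hofbauer, *Heteroclinic cycles in ecological differential equations*, Tatra Mt. Math. Publ. 4 (1994), 105–116.
7. M. Krupa, I. Melbourne, *Asymptotic stability of heteroclinic cycles in systems with symmetry*, Ergodic Theory Dynam. Systems 15 (1995), 121–147.
8. O. Podvigina, S. B. S. D. Castro, I. S. Labouriau, *Asymptotic stability of robust heteroclinic networks*, Nonlinearity 33 (2020); arXiv:1905.06419. Numbering and formulas refer to the arXiv version.
9. T. Ura, I. Kimura, *Sur le courant extérieur à une région invariante. Théorème de Bendixson*, Comment. Math. Univ. St. Pauli 8 (1960), 23–39.
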